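\documentclass[11pt, letterpaper]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={6.5in, 9in}, centering]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rey}{\mathrm{Re}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title[Sharp conditions for enstrophy concentration]{On sharp conditions for the inertial concentration of enstrophy in 3D magnetohydrodynamics.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For the 3D magnetohydrodynamic equations we show that the enstrophy flux in physical scales equals the palenstrophy, up to a small relative error, as soon as a Kraichnan-type scale and the Reynolds number at that scale are small. As a consequence, the localization and modulation assumptions can both be deleted from the concentration theorem of Bradshaw and Gruji\'c, its H\"older exponent $1/2$ can be replaced by any positive exponent, and its range of scales can be extended to one that is optimal up to a constant. We also delete the localization assumption from Leitmeyer's later theorem. Smooth finite energy examples show that our hypotheses can be met, and that the Kraichnan condition does not suffice even when the directions of both vorticity and current are coherent.
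\end{abstract}
\maketitle

\section{Introduction.}

In a turbulent plasma, vorticity and current gather on thin coherent structures. One would like to read off from the magnetohydrodynamic (MHD) equations when advection by the fluid contributes to this, that is, when the enstrophy flux points from large scales to small ones and is nearly independent of the scale. The ensemble averages of Dascaliuc and Gruji\'c \cite{DG1} give this question a precise meaning in physical space.

The known answers combine four assumptions. These are a \emph{geometric} condition in the region of large gradients, smallness of a \emph{Kraichnan-type scale}, \emph{localization} (the space-time integral of the enstrophy over certain balls is small), and \emph{modulation} (the enstrophy at the final time is comparable to its maximum). For the Navier--Stokes equations the geometric condition is $\frac12$-H\"older coherence of the vorticity direction \cite{DG2}. For MHD, Bradshaw and Gruji\'c \cite{BG} used a stronger hybrid geometric/smoothness condition on the vorticity. Leitmeyer \cite{L1,L2} weakened localization in both settings by imposing it only on small balls. His MHD theorem \cite{L2}, the strongest we know of, assumes coherence of the vorticity and the hybrid condition on the current, a configuration proposed in \cite{BG}.

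We prove three results. Theorem \ref{thm:main} replaces geometry, localization and modulation by one scale-invariant condition, the smallness of a local Reynolds number. Theorem \ref{thm:geo} verifies this condition under the geometric hypotheses of \cite{BG} and \cite{L2}. Localization is never needed. Under the hypothesis of \cite{BG}, modulation is not needed either and any H\"older exponent will do. Under that of \cite{L2}, the same is true if the Kraichnan scale is small compared with a suitable power of the coherence length.

It is then natural to hope that the Kraichnan condition suffices on its own, or together with coherence of directions. Theorem \ref{thm:sharp} disproves both statements in the class of smooth finite energy solutions. It also shows that our hypotheses are attained, and that the threshold for the Reynolds number and the lower end of the range of scales have the right order.

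Several ideas are borrowed. Controlling MHD through the velocity alone goes back to regularity criteria such as \cite{HX}, and a small local Reynolds number is the principle behind the dissipation wavenumber (see \cite{CD}). For vortex stretching we use the depleted kernel of \cite{Co94,CF}, an $L^1$ estimate in the manner of \cite{Co90}, and the control of the absolute vorticity flux when vorticity lies in a double cone. This last idea is due to Lei, Ren and Tian \cite{LRT}, who used it to prove regularity.

\section{$(K_1,K_2)$-Covers and Ensemble Averages.}

Fix $3/4<\rho<1$ and $C_0,K_1,K_2\ge1$. A \emph{cut-off at scale $R$} is a smooth function $\psi$ with
\[
0\le\psi\le1,\qquad |\nabla\psi|\le C_0R^{-1}\psi^\rho,\qquad |\nabla^2\psi|\le C_0R^{-2}\psi^{2\rho-1}.
\]
Let $D=B(0,2R_0)$. Fix a cut-off $\psi_0$ at scale $R_0$, supported in $\overline D$ and equal to $1$ on $B(0,R_0)$. Let $T\ge R_0^2$, and fix a smooth $\eta:(0,T]\to[0,1]$ that vanishes on $(0,T/3)$, equals $1$ on $(2T/3,T]$, and satisfies $|\eta'|\le C_0T^{-1}\eta^{2\rho-1}$. (These conventions on $T$ and $\eta'$ are implicit in the estimate of the linear terms in \cite{BG}.) As in \cite{L1,L2}, we identify a cover with its cut-offs and keep only the properties that are used.

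\begin{definition}
A \emph{$(K_1,K_2)$-cover at scale} $R\le R_0$ is a family $\psi_1,\dots,\psi_n$ of cut-offs at scale $R$, at most $K_2$ of which are nonzero at any point, such that
\[
\psi_i\le\psi_0\le\sum_{k=1}^n\psi_k,\qquad (R_0/R)^3\le n\le K_1(R_0/R)^3 .
\]
\end{definition}

We put $\phi_i=\eta\psi_i$ for $0\le i\le n$. Then
\begin{equation}\label{eq:sum}
\sum_{i=1}^n\phi_i^s\le K_2\phi_0^s\qquad(s>0).
\end{equation}
The \emph{ensemble average} of numbers $\Theta_1,\dots,\Theta_n$ attached to the cover is $\langle\Theta\rangle_R=\frac1n\sum_i\Theta_i$. The letter $K$ denotes constants depending only on $\rho,C_0,K_1,K_2$, and $\iint$ denotes integration over $\R^3\times(0,T)$.

\section{Enstrophy Concentration.}

Let $z=(u,b)$ be a solution, smooth on $\overline D\times(0,T]$, of
\begin{equation}\label{eq:mhd}
\begin{gathered}
u_t-\Delta u+(u\cdot\nabla)u-(b\cdot\nabla)b+\nabla\mathsf p=0,\qquad
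b_t-\Delta b+(u\cdot\nabla)b-(b\cdot\nabla)u=0,\\
\dv u=\dv b=0 .
\end{gathered}
\end{equation}
Write $\omega=\curl u$, $j=\curl b$ and $w=(\omega,j)$. The enstrophy flux into a cover element and its modified palenstrophy are
\[
\Phi_i=\frac1{TR^3}\iint\frac{|w|^2}2\,u\cdot\nabla\phi_i,\qquad
P_i=\frac1{TR^3}\bigg(\iint|\nabla w|^2\phi_i+\int\frac{|w(x,T)|^2}2\psi_i\,dx\bigg).
\]
The same formulas with $i=0$ and $R=R_0$ define $\Phi_0$ and $P_0$, and we assume $P_0>0$. The final-time term includes the current, as it does in \cite{L2} and in the proof in \cite{BG}. By the definition of a cover,
\begin{equation}\label{eq:P}
K_1^{-1}P_0\le\langle P\rangle_R\le K_2P_0 .
\end{equation}

Set
\[
e_0=\frac1{TR_0^3}\iint\phi_0^{4\rho-3}\frac{|z|^2}2,\qquad
E_0=\frac1{TR_0^3}\iint\phi_0^{2\rho-1}|w|^2,\qquad \E_0=\Big(\frac{E_0}{P_0}\Big)^{1/2}.
\]
The Kraichnan-type scale of \cite{BG,L2} is $\sigma_0=\max\{\E_0,(e_0/P_0)^{1/4}\}$. We use a smaller one. Let $\bar u(t)$ be the mean of $u(t)$ with weight $\psi_0^{4\rho-3}$, and define $e_*\le e_0$ by putting $z_*=(u-\bar u,b)$ in place of $z$. Let
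\[
\varepsilon_*=(e_*/P_0)^{1/4},\qquad \sigma_*=\max\{\E_0,\ \varepsilon_*^2/R_0\}.
\]
Then $\sigma_*\le\sigma_0$ whenever $\sigma_0\le R_0$.

We measure the Reynolds number at a scale $\ell$ in two ways. The first uses the oscillation of the velocity:
\[
\Rey_u(\ell)=\sup_{x,t}\ \inf_{c\in\R^3}\|u(t)-c\|_{L^3(B(x,\ell)\cap D)} .
\]
The second allows for geometric depletion and for bursts in time. Let $\xi=\omega/|\omega|$, and let $\alpha=(\xi\cdot\nabla)u\cdot\xi$ be the stretching rate ($\alpha=0$ where $\omega=0$). Put
\[
\Gamma=\big(|\alpha|+\min\{|\nabla u|,|\nabla b|\}\big)\mathbf 1_{D\times(T/3,T)},\qquad
\mu=\frac1{TR_0^3P_0}\,\sup_t\int\phi_0|w|^2dx .
\]
Thus $\Gamma\le2|\nabla u|$. The modulation assumption of \cite{BG,L2} says that $\int\psi_0|\omega|^2dx$ and $\int\psi_0|j|^2dx$ never exceed twice their values at time $T$. It implies $\mu\le4$. For $g=g(x,t)\ge0$ let
\[
\mathcal K_\ell(g)=\sup_{x,t}\int_{B(x,\ell)}\frac{g(y,t)}{|x-y|}\,dy,\qquad
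\mathcal L^{p,q}_\ell(g)=\mu^{\frac1p}\,\ell^{2-\frac2p-\frac3q}\,\Big\|\sup_x\|g\|_{L^q(B(x,\ell))}\Big\|_{L^p(0,T)} .
\]
Suprema in time are essential suprema. Call $(p,q)\in[1,\infty]^2$ \emph{admissible} if $p\ge2$ and $2/p+3/q\le2$. Define
\[
\Rey_\Gamma(\ell)=\inf\Big\{\mathcal K_\ell(g_0)+\sum_{k\ge1}\mathcal L_\ell^{p_k,q_k}(g_k)\Big\},\qquad
\Rey(\ell)=\min\{\Rey_u(\ell),\Rey_\Gamma(\ell)\},
\]
where the infimum is over finite families of functions $g_k\ge0$ with $\Gamma\le\sum_{k\ge0}g_k$ and admissible pairs $(p_k,q_k)$. These numbers are invariant under the scaling of \eqref{eq:mhd}.

We make two assumptions, in terms of a parameter $\beta\in(0,1)$.
\begin{itemize}
\item[(H1)] {\bf Kraichnan-Type Scale.} $\sigma_*\le\beta R_0$.
\item[(H2)] {\bf Local Reynolds Number.} $\Rey(\ell)\le\beta$ for some $\ell\in[\sigma_*,R_0]$.
\end{itemize}

\begin{theorem}\label{thm:main}
There is $c_0=c_0(\rho,C_0,K_1,K_2)\in(0,1)$ with the following property. Let $0<\kappa<1$, and assume (H1) and (H2) with $\beta=c_0\kappa$. Then every cover at a scale
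\[
\max\{\sigma_*/\beta,\ \varepsilon_*^2/\ell\}\le R\le R_0
\]
satisfies
\begin{equation}\label{eq:concl}
\big\langle|\Phi-P|\big\rangle_R\le\kappa\langle P\rangle_R,\qquad\text{and hence}\qquad
\frac{1-\kappa}{K_1}P_0\le\langle\Phi\rangle_R\le(1+\kappa)K_2P_0 .
\end{equation}
\end{theorem}

For example, if $\sigma_0\le\beta R_0$ and $\Rey_u(\sigma_0)\le\beta$, then \eqref{eq:concl} holds for $\sigma_0/\beta\le R\le R_0$, and $\beta$ does not depend on the solution. Since the absolute value is inside the average, \eqref{eq:concl} also controls individual cover elements. Those with $|\Phi_i-P_i|>\sqrt\kappa P_i$ carry at most a fraction $\sqrt\kappa$ of $\sum_iP_i$.

We now state the geometric hypotheses. Fix $M,C_1>0$, an exponent $0<\gamma<1$ and a length $h$. A field $v$ satisfies the \emph{hybrid condition} if, at all times,
\[
|\curl v(x+y)-\curl v(x)|\le C_1|y|^\gamma|\curl v(x+y)|
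\]
whenever $x\in D$, $|\nabla v(x)|>M$, $|y|<h$ and $\curl v(x+y)\ne0$.
\begin{itemize}
\item[(G1)] {\bf Hybrid Vorticity.} The velocity $u$ satisfies the hybrid condition.
\item[(G2)] {\bf Coherent Vorticity, Hybrid Current.} The field $b$ satisfies the hybrid condition, and $|\xi(x)\times\omega(x+y)|\le C_1|y|^\gamma|\omega(x+y)|$ whenever $|y|<h$ and $x$ lies in
\[
\Omega(t)=\{x\in D:\ |\nabla u(x,t)|>M,\ \omega(x,t)\ne0\}.
\]
\end{itemize}

\begin{theorem}\label{thm:geo}
Let $R_0\le1$ and $0<h\le R_0^{2/3}$. Let $z$ be a weak solution on $\R^3\times(0,T)$, smooth on $\overline{B(0,2R_0+2h)}\times(0,T]$, with
\[
\sup_t\|z\|_2^2+\int_0^T\|\nabla z\|_2^2\,dt\le W^2 .
\]
Consider any one of the following cases:
\begin{itemize}
\item[(i)] (G1) holds, and $\lambda=h^{3/2}$;
\item[(ii)] (G2) holds, and $\lambda=\min\{h^{3/2},h^{1/\gamma}\}$;
\item[(iii)] (G1) or (G2) holds with $\gamma=1/2$, $\mu\le4$, and $\lambda=h^{3/2}$.
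\end{itemize}
For $0<\kappa<1$ there is $\beta>0$ such that, if $\sigma_*\le\beta\lambda$, then \eqref{eq:concl} holds for every cover at a scale
\[
\beta^{-1}\max\{\E_0,\ \varepsilon_*^2/\lambda\}\le R\le R_0 .
\]
The number $\beta$ depends only on $c_0,\kappa,\gamma,C_1$ and upper bounds for $MR_0^2$ and $W$. In case (iii), $W$ can be replaced by $(\iint|w|^2)^{1/2}$, and under (G1) by $(\iint|\omega|^2)^{1/2}$.
\end{theorem}

\begin{remark}
Assumption (A1) of \cite{BG} implies (G1) with $\gamma=1/2$ and $h=R_0^{2/3}$, so that $\lambda=R_0$. Case (i) therefore gives the main theorem of \cite{BG} without its localization and modulation assumption (A3), on the larger range $\sigma_*/\beta\le R\le R_0$, with $\beta$ depending on the energy bound $W$. In case (iii), $\beta$ depends on the same quantities as in \cite{BG}.

The geometric assumption of \cite{L2} implies (G2) with $\gamma=1/2$ and $h=(\sigma_0/\beta)^{2/3}$, so that $\beta\lambda=\sigma_0$. Case (iii) gives the theorem of \cite{L2} without localization, with $\beta$ depending on the total dissipation as in \cite{BG}. Case (ii) removes modulation as well, but for $\gamma<2/3$ it asks for a smaller Kraichnan scale. We do not know whether this is necessary.
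\end{remark}

\begin{remark}
If $b=0$, then (G2) is just coherence of the vorticity direction. The proof then works with $\varepsilon_*$ replaced by $0$, because $f_2$ can be replaced by $f_1$ in \eqref{eq:pointwise} below. So cases (ii) and (iii) apply in the same way to the Navier--Stokes cascade of \cite{DG2,L1}.
\end{remark}

In the next two statements $\psi_0$ and $\eta$ are rescalings of fixed profiles.

\begin{theorem}\label{thm:sharp}
Let $C_0,K_1,K_2$ be sufficiently large. There are $c,C>0$ such that, for every $\delta>0$, each of the following occurs for some smooth solution on $\R^3\times[0,T]$ with compactly supported data, $T=R_0^2$, $R_0\le\delta$, $W\le\delta$ and $\sigma_0\le\delta R_0$.
\begin{itemize}
\item[(a)] $|\nabla u|\le\delta R_0^{-2}$ on $D\times(0,T)$, and $\langle\Phi\rangle_R<0$ for some cover at a scale $R\ge c\sigma_*$.
\item[(b)] The modulation assumption holds, and $\Rey(\sigma_*)\le C$. On $B(0,R_0^{1/2})$ both $\omega$ and $j$ are parallel to one unit vector field, whose $\frac12$-H\"older seminorm is at most $\delta$. Nevertheless
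\[
\langle\Phi\rangle_R\le-\frac{P_0}{4K_1}\qquad\text{for every cover with } C\sigma_*\le R\le R_0 .
\]
\end{itemize}
\end{theorem}

For small $\delta$, the solutions in (a) satisfy the hypotheses of Theorem \ref{thm:main} with $\ell=R_0$, and those of Theorem \ref{thm:geo}(i) with $M=R_0^{-2}$ and $h=R_0^{2/3}$. So these theorems are not vacuous, and $\sigma_*$ is the right lower end of the range up to a constant. Part (b) shows that smallness in (H2) cannot be relaxed to boundedness, and that the hybrid condition cannot be replaced by coherence of directions. The exponents in (H2) are also optimal.

\begin{proposition}\label{prop:exp}
If $(p,q)$ is not admissible, Theorem \ref{thm:main} is false with $\mathcal L^{p,q}_\ell(\Gamma)$ in place of $\Rey(\ell)$. If $(p,q)$ is admissible, it is false when the factor $\mu^{1/p}$ in $\mathcal L_\ell^{p,q}$ is replaced by $\mu^s$ with $0\le s<1/p$.
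\end{proposition}

\section{Bounds.}

The curl of \eqref{eq:mhd} is
\begin{equation}\label{eq:curl}
\begin{aligned}
(\partial_t-\Delta+u\cdot\nabla)\omega-(b\cdot\nabla)j&=(\omega\cdot\nabla)u-(j\cdot\nabla)b,\\
(\partial_t-\Delta+u\cdot\nabla)j-(b\cdot\nabla)\omega&=\textstyle\sum_l(\nabla b_l\times\partial_lu-\nabla u_l\times\partial_lb).
\end{aligned}
\end{equation}
Let $Q$ be the scalar product of the right-hand sides with $(\omega,j)$. Testing \eqref{eq:curl} with $\phi_iw$ gives
\begin{equation}\label{eq:id}
TR^3(P_i-\Phi_i)=H_i+N_i,
\end{equation}
where
\[
H_i=\iint\frac{|w|^2}2(\partial_t\phi_i+\Delta\phi_i),\qquad N_i=\iint n_i,\qquad n_i=Q\phi_i-(\omega\cdot j)\,b\cdot\nabla\phi_i .
\]
Write $\Pi=TR_0^3P_0$. By \eqref{eq:sum} and $T\ge R^2$,
\begin{equation}\label{eq:H}
\sum_i|H_i|\le K\E_0^2R^{-2}\,\Pi .
\end{equation}

\subsection*{The nonlinear terms.}
We sum over the cover at each fixed time, and only then estimate, at the scale $\ell$ rather than $R$. Put $|f|_\ell=\|\nabla f\|_2+\ell^{-1}\|f\|_2$, and
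\begin{gather*}
f_1=\phi_0^{1/2}|w|,\qquad f_2=\phi_0^{1/2}|\nabla z|+R^{-1}\phi_0^{\rho-1/2}|b|,\\
f_3=\phi_0^{1/2}|\nabla^2z|+R^{-1}\phi_0^{\rho-1/2}|w| .
\end{gather*}

\begin{lemma}\label{lem:weights}
If $\sigma_*\le R\le R_0$, $\sigma_*\le\ell$ and $\varepsilon_*^2\le\ell R$, then
\[
\int_0^T\big(|f_1|_\ell^2+|f_2|_\ell^2+\|f_3\|_2^2\big)\,dt\le K\Pi .
\]
\end{lemma}

\begin{proof}
Let $v$ be divergence free and let $\zeta$ be Lipschitz with compact support. The identity $\|\nabla(\zeta v)\|_2^2=\|\curl(\zeta v)\|_2^2+\|\dv(\zeta v)\|_2^2$ gives
\begin{equation}\label{eq:divcurl}
\|\zeta\nabla v\|_2\le C\big(\|\zeta\curl v\|_2+\||\nabla\zeta|v\|_2\big).
\end{equation}
We have $|\nabla\phi_0^{1/2}|\le KR_0^{-1}\phi_0^{\rho-1/2}$ and $|\nabla\phi_0^{\rho-1/2}|\le KR_0^{-1}\phi_0^{2\rho-3/2}$. Let $\|\cdot\|$ be the space-time $L^2$ norm divided by $\Pi^{1/2}$. By definition,
\[
\|\phi_0^{2\rho-3/2}z_*\|=\sqrt2\,\varepsilon_*^2,\qquad\|\phi_0^{\rho-1/2}w\|=\E_0,\qquad\|\phi_0^{1/2}\nabla w\|\le1 .
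\]
Apply \eqref{eq:divcurl} first to $u-\bar u$ and $b$ with $\zeta=\phi_0^{\rho-1/2}$, and then to their first derivatives with $\zeta=\phi_0^{1/2}$. This yields
\[
\|\phi_0^{\rho-1/2}\nabla z\|\le K\sigma_*,\qquad\|\phi_0^{1/2}\nabla^2z\|\le K(1+\sigma_*/R_0)\le K .
\]
Since $\phi_0^{1/2}\le\phi_0^{\rho-1/2}\le\phi_0^{2\rho-3/2}$, we obtain
\[
\|f_1\|+\|f_2\|\le K(\sigma_*+\varepsilon_*^2/R)\le K\ell,\qquad
\|\nabla f_1\|+\|\nabla f_2\|+\|f_3\|\le K(1+\sigma_*/R)\le K.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mult}
Let $F,G\in H^1(\R^3)$ and $g\ge0$, and let $(p,q)$ be admissible. With an absolute constant $C$,
\begin{align}
\int g|FG|&\le C\Big(\sup_x\int_{B(x,\ell)}\frac{g(y)}{|x-y|}dy\Big)|F|_\ell|G|_\ell,\label{eq:kato}\\
\int g|FG|&\le C\ell^{2-\frac2p-\frac3q}\Big(\sup_x\|g\|_{L^q(B(x,\ell))}\Big)\|F\|_2^{2/p}|F|_\ell^{1-2/p}|G|_\ell.\label{eq:lpq}
\end{align}
\end{lemma}

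\begin{proof}
By scaling, take $\ell=1$. The first bound is classical. Schur's test with weight $g^{1/2}$ bounds the norm of $g^{1/2}(1-\Delta)^{-1}g^{1/2}$ on $L^2$ by
\[
\sup_x\int\frac{e^{-|x-y|}}{4\pi|x-y|}g(y)\,dy\le C\sup_x\int_{B(x,1)}\frac{g(y)}{|x-y|}\,dy.
\]
This gives \eqref{eq:kato} for $F=G$, and Cauchy--Schwarz gives the general case.

For the second, let $1/r=1/6+2/(3p)$. Admissibility says that $r\ge2$ and $1/q+1/r+1/6\le1$. On a unit cube $I$, the inequalities of H\"older and Sobolev give
\[
\int_Ig|FG|\le\|g\|_{L^q(I)}\|F\|_{L^r(I)}\|G\|_{L^6(I)}\le C\|g\|_{L^q(I)}\|F\|_{L^2(I)}^{2/p}\|F\|_{H^1(I)}^{1-2/p}\|G\|_{H^1(I)} .
\]
Sum over a tiling of $\R^3$, using H\"older's inequality with $\frac1p+(\frac12-\frac1p)+\frac12=1$.
\end{proof}

\begin{lemma}\label{lem:N}
Under the assumptions of Lemma \ref{lem:weights}, $\sum_i|N_i|\le K\,\Rey(\ell)\,\Pi$.
\end{lemma}

\begin{proof}
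Where $\phi_0>0$, we have
\[
|Q|\le|\alpha||\omega|^2+C|\nabla u||\nabla b||j|\le C\Gamma|w||\nabla z|,\qquad|\omega\cdot j|\le C\Gamma|w|.
\]
By \eqref{eq:sum},
\begin{equation}\label{eq:pointwise}
\sum_i|n_i|\le K\Gamma f_1f_2 .
\end{equation}
Suppose $\Gamma\le\sum g_k$. Apply \eqref{eq:kato} to $g_0$ and \eqref{eq:lpq} to the other $g_k$, with $F=f_1$ and $G=f_2$. We have $\|f_1(t)\|_2^2\le\mu\Pi$. H\"older's inequality in time and Lemma \ref{lem:weights} then give $\sum|N_i|\le K\Rey_\Gamma(\ell)\Pi$.

For the other bound, note that every term of $n_i$ contains a factor $\nabla u$ or $\omega$. Hence $n_i=\nabla u:G_i$, where the entries of $G_i$ are fixed linear combinations of those of $\phi_i\,w\otimes\nabla z$ and $j\otimes b\otimes\nabla\phi_i$. By the product rule and \eqref{eq:sum},
\[
\sum_i|G_i|\le Kf_1f_2,\qquad\sum_i|\nabla G_i|\le Kf_3f_2 .
\]
Take a partition of unity $\{\zeta_m\}$ subordinate to balls $B_m$ of radius $\ell$ with bounded overlap, with $|\nabla\zeta_m|\le C/\ell$. For any constant vectors $c_m$,
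\[
\int n_i\,dx=-\sum_m\int(u-c_m)\cdot\dv(\zeta_mG_i)\,dx .
\]
Choose the $c_m$ optimally. Then
\begin{align*}
\sum_i\Big|\int n_i\,dx\Big|&\le K\Rey_u(\ell)\sum_m\|f_3+\ell^{-1}f_1\|_{L^2(B_m)}\|f_2\|_{L^6(B_m)}\\
&\le K\Rey_u(\ell)\big(\|f_3\|_2+|f_1|_\ell\big)|f_2|_\ell .
\end{align*}
Integrate in time and use Lemma \ref{lem:weights}.
\end{proof}

The full Hessian of $\psi_i$ entered only in the bound by $\Rey_u$. Theorem \ref{thm:geo} uses only $\Rey_\Gamma$, so it also covers the cut-offs of \cite{L2}, for which only the gradient and the Laplacian are controlled.

\subsection*{Consequences of the geometric hypotheses.}
We now work in the setting of Theorem \ref{thm:geo}, at times when $z(t)\in H^1(\R^3)$. Constants $C$ may depend on $\gamma$ and $C_1$. Since $h\le1$, we may replace $h$ by a fixed fraction of itself and assume
\[
C_1h^\gamma\le1/4 .
\]
This changes only the constants in the bounds below. For $v=u$ or $v=b$, put
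\[
m_v(t)=\min\big\{h^{-5/2}\|v(t)\|_2,\ h^{-3/2}\|\curl v(t)\|_2\big\}.
\]

\begin{lemma}\label{lem:hybrid}
If $v$ satisfies the hybrid condition, then $|\nabla v|\le M+Cm_v$ on $D$.
\end{lemma}

\begin{proof}
We write the proof for $v=u$. Let $x\in D$ with $|\nabla u(x)|>M$. At each point of $B(x,h)$, either $\omega=0$ or $\frac45|\omega(x)|\le|\omega|\le\frac43|\omega(x)|$. By continuity, $\omega$ vanishes either everywhere or nowhere in this ball. In both cases
\begin{equation}\label{eq:osc}
|\omega(x+y)-\omega(x)|\le\tfrac43C_1|y|^\gamma|\omega(x)|\le\tfrac13|\omega(x)|\qquad(|y|<h).
\end{equation}
If $\varrho_h$ is a standard mollifier supported in $B(0,h)$, it follows that $|\omega(x)|\le\frac32|\varrho_h*\omega(x)|\le Cm_u$.

By the Biot--Savart law,
\[
\nabla u(x)=A\omega(x)+\mathrm{p.v.}\!\int\mathsf K(y)\omega(x+y)\,dy,
\]
where $A$ is a constant tensor and $\mathsf K$ is smooth away from $0$, homogeneous of degree $-3$, and has mean zero on spheres. Split $\mathsf K$ using a smooth radial cut-off that is supported in $B(0,h)$ and equals $1$ on $B(0,h/2)$. By \eqref{eq:osc}, the inner part contributes at most $C|\omega(x)|$. The outer kernel has $L^2$ norm at most $Ch^{-3/2}$, and its gradient has $L^2$ norm at most $Ch^{-5/2}$. Estimating directly, or after integrating by parts, we see that it contributes at most $Cm_u$.
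\end{proof}

The next lemma says that coherent vorticity cannot concentrate in a small ball, because its vortex lines must continue along a much longer tube (compare \cite{LRT}).

\begin{lemma}\label{lem:tube}
Assume (G2). Let $t>T/3$ and $x\in\overline{\Omega(t)}$. Then
\begin{align}
\int_{B(x,s)}|\omega|&\le C(W+W^2)\,s/h&&\text{for }s\le h,\label{eq:t1}\\
\int_{B(x,s)}|\omega|&\le Cs^{5/3}\|\omega\|_2&&\text{for }s\le(h/4)^{3/2},\text{ if }\gamma=1/2.\label{eq:t2}
\end{align}
\end{lemma}

\begin{proof}
By continuity we may assume $x\in\Omega(t)$. Use coordinates $y=(y',y_3)$ centered at $x$ with $\xi(x)=e_3$. Let $s\le L\le h/4$ and $\nu=2C_1(4L)^\gamma\le1/2$. By (G2), $|\omega'|\le\nu|\omega_3|$ on $B(0,4L)$. In particular $\omega$ vanishes there wherever $\omega_3$ does. The field $V=\operatorname{sgn}(\omega_3)\omega$ is therefore Lipschitz on this ball. It is divergence free: the sign is locally constant where $\omega\ne0$, and $\nabla V=0$ almost everywhere on $\{V=0\}$.

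Let $|a|<s$ and $|a'|<L$. Apply the divergence theorem to $V$ on the truncated cone $|y'|<s+\nu|y_3-a|$ between the heights $a$ and $a'$. Since $|V'|\le\nu V_3$, the lateral flux has a sign, and
\[
\int_{|y'|<s}|\omega_3(y',a)|\,dy'\le\int_{|y'|<s+\nu|a'-a|}|\omega_3(y',a')|\,dy' .
\]
Integrating in $a$ and averaging in $a'$, we find
\begin{equation}\label{eq:tube}
\int_{B(0,s)}|\omega|\le\frac{2s}L\int_Z|\omega|,\qquad Z=\{|y'|<s+2\nu L,\ |y_3|<L\}\subset B(0,4L).
\end{equation}
If $\gamma=1/2$, take $L=s^{2/3}$. Then $\nu L\le Cs$ and $|Z|\le Cs^2L$, and Cauchy--Schwarz gives \eqref{eq:t2}.

For \eqref{eq:t1}, take $L=h/4$. It then suffices to prove \eqref{eq:t1} for $s=h$, which also covers $h/4\le s\le h$. By \eqref{eq:curl} and Kato's inequality,
\[
\big(\partial_t-\Delta+(u\mp b)\cdot\nabla\big)|\omega\pm j|\le C|\nabla z|^2
\]
in the sense of distributions. Let $S=B(x,2h)\times(t-h^3/3,t]$, and note that $h^3\le T$. Test with a cut-off supported in $S$ and equal to $1$ on $B(x,h)\times\{t\}$. This gives
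\[
\int_{B(x,h)}|\omega(t)|\le C\int_S\big(|\nabla z|^2+h^{-3}|w|+h^{-1}|z||w|\big)\le C(W+W^2),
\]
because $|S|\le Ch^6$ and $\|z\|_{L^2(B(x,2h))}\le Ch\|z\|_6\le Ch\|\nabla z\|_2$.
\end{proof}

\begin{lemma}\label{lem:stretch}
Assume (G2). Define $J(x,t)=\int_{|y|<h}|y|^{\gamma-3}|\omega(x+y,t)|\,dy$ if $t>T/3$ and $x\in\Omega(t)$, and $J=0$ otherwise. Then
\begin{equation}\label{eq:Gamma}
\Gamma\le2M+C(m_u+m_b+J).
\end{equation}
Moreover, with $\mathcal M$ the Hardy--Littlewood maximal operator,
\begin{align}
\mathcal K_\ell(J)&\le C(W+W^2)\,\ell^\gamma/h&&\text{if }3\ell\le h,\label{eq:J1}\\
J&\le C(\mathcal M\omega)^{5/8}\|\omega\|_2^{3/8}+Ch^{-3/2}\|\omega\|_2&&\text{if }\gamma=1/2.\label{eq:J2}
\end{align}
\end{lemma}

\begin{proof}
Constantin's formula \cite{Co94} reads
\[
\alpha(x)=\frac3{4\pi}\,\mathrm{p.v.}\!\int(\hat y\cdot\xi(x))\,\det\big(\hat y,\omega(x+y),\xi(x)\big)\frac{dy}{|y|^3},\qquad\hat y=\frac y{|y|}.
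\]
For $x\in\Omega(t)$, split the integral as in Lemma \ref{lem:hybrid}. The inner part is at most $CJ$ by (G2), and the outer part is at most $Cm_u$. Elsewhere in $D$ we have $|\alpha|\le M$. Together with Lemma \ref{lem:hybrid} for $b$, this proves \eqref{eq:Gamma}.

Let $\Theta=(W+W^2)/h$. By \eqref{eq:t1} and a dyadic decomposition, the region $\ell\le|y|<h$ contributes at most $C\Theta\ell^{\gamma-2}$ to $J$, and hence at most $C\Theta\ell^\gamma$ to $\mathcal K_\ell(J)$. For the region $|y|<\ell$, fix a center $x'$ and let $x''$ be a nearest point of $\overline{\Omega(t)}$. Then $|x-x''|\le2|x-x'|$ for all $x\in\Omega(t)$. The contribution to $\int_{B(x',\ell)}J(x)|x-x'|^{-1}dx$ is thus at most
\[
2\int_{B(x'',3\ell)}|\omega(y)|\int_{\R^3}\frac{dx}{|x-x''||x-y|^{3-\gamma}}\,dy
=C\int_{B(x'',3\ell)}\frac{|\omega(y)|}{|y-x''|^{1-\gamma}}\,dy\le C\Theta\ell^\gamma,
\]
again by \eqref{eq:t1}. This proves \eqref{eq:J1}.

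Now let $\gamma=1/2$. By Cauchy--Schwarz, the region $|y|>(h/4)^{3/2}$ contributes at most $Ch^{-3/2}\|\omega\|_2$ to $J$. For the rest we argue as in Hedberg \cite{He}. By \eqref{eq:t2} it is at most
\[
C\sum_{s\ \mathrm{dyadic}}s^{1/2}\min\big\{\mathcal M\omega(x),\ s^{-4/3}\|\omega\|_2\big\}\le C(\mathcal M\omega(x))^{5/8}\|\omega\|_2^{3/8}.\qedhere
\]
\end{proof}

\section{Proofs of the Main Results.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assumptions of Lemma \ref{lem:weights} hold in the stated range. Use \eqref{eq:id}, \eqref{eq:H}, Lemma \ref{lem:N}, the inequality $nR^3\ge R_0^3$, and \eqref{eq:P}:
\[
\big\langle|\Phi-P|\big\rangle_R\le\frac{K\big(\E_0^2R^{-2}+\Rey(\ell)\big)\Pi}{nTR^3}\le K(\beta^2+\beta)P_0\le2KK_1\beta\langle P\rangle_R .
\]
Take $c_0=(2KK_1)^{-1}$. The second part of \eqref{eq:concl} follows from the first and \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
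Take $\ell=\beta\lambda$, and note that $\lambda\le h^{3/2}\le R_0\le1$.

In case (i), Lemma \ref{lem:hybrid} gives $\Gamma\le2M+Ch^{-5/2}W$. The pair $(\infty,\infty)$ yields
\[
\Rey_\Gamma(\ell)\le C\beta^2(MR_0^2+W).
\]
In case (ii), we have $3\ell\le h$ for small $\beta$. Then \eqref{eq:Gamma} and \eqref{eq:J1} yield
\[
\Rey_\Gamma(\ell)\le C\beta^2(MR_0^2+W)+C\beta^\gamma(W+W^2).
\]
In case (iii) under (G2), the bounds \eqref{eq:Gamma} and \eqref{eq:J2} give
\[
\Gamma\le2M+Ch^{-3/2}\|w\|_2+C(\mathcal M\omega)^{5/8}\|\omega\|_2^{3/8}.
\]
By the maximal theorem, the last term has $L^{16/5}$ norm at most $C\|\omega\|_2$. Use the pairs $(\infty,\infty)$, $(2,\infty)$ and $(2,16/5)$ for the three terms. Since $\mu\le4$,
\[
\Rey_\Gamma(\ell)\le2\beta^2MR_0^2+C(\beta+\beta^{1/16})\Big(\iint|w|^2\Big)^{1/2}.
\]
Under (G1), Lemma \ref{lem:hybrid} gives $\Gamma\le2M+Ch^{-3/2}\|\omega\|_2$, so the same bound holds with $\omega$ in place of $w$.

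In each case, choose $\beta\le c_0\kappa$ so small that $\Rey_\Gamma(\ell)\le c_0\kappa$. If $\sigma_*\le\beta\lambda$, then Theorem \ref{thm:main} applies. Its range contains the stated one, because
\[
\max\{\sigma_*/(c_0\kappa),\ \varepsilon_*^2/\ell\}\le\beta^{-1}\max\{\E_0,\ \varepsilon_*^2/\lambda\}.\qedhere
\]
\end{proof}

\section{Flux Locality.}

Let $\langle\Psi\rangle_R=R^3\langle\Phi\rangle_R$ be the averaged flux without normalization by volume. Dividing the bounds \eqref{eq:concl} at two scales gives the locality statement of \cite{BG,L2} under our hypotheses.

\begin{corollary}
For any two covers at scales $r$ and $R$ in the range of Theorem \ref{thm:main} or of Theorem \ref{thm:geo},
\[
\frac{1-\kappa}{(1+\kappa)K_1K_2}\Big(\frac rR\Big)^3\le\frac{\langle\Psi\rangle_r}{\langle\Psi\rangle_R}\le\frac{(1+\kappa)K_1K_2}{1-\kappa}\Big(\frac rR\Big)^3 .
\]
\end{corollary}

\section{Sharpness.}

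To prove Theorem \ref{thm:sharp} we start from explicit planar solutions, truncate them, and bend them into large rings. Building 3D solutions from slowly varying planar ones is in the spirit of \cite{CG}.

Write $H^\infty=\bigcap_kH^k$ and $\nabla^\perp=(\partial_2,-\partial_1,0)$. Let $\chi$ be a smooth function equal to $1$ on the unit ball and supported in the ball of radius $2$. A \emph{planar} field is one independent of $x_3$ with
\[
u=\nabla^\perp\varphi,\qquad b=\nabla^\perp a+\theta e_3,\qquad\text{where }a\equiv0\text{ or }\theta\equiv0 .
\]
Each of these two classes is preserved by \eqref{eq:mhd}.

\begin{lemma}\label{lem:stab}
Let $\tilde z_n\in C^1([0,1];H^\infty(\R^d))$ be divergence free, where either $d=3$, or $d=2$ and the fields are planar. Suppose that $\nabla\tilde z_n$ is bounded in $L^\infty_tW^{3,\infty}$, and that $\tilde z_n$ solves \eqref{eq:mhd} up to errors $r_n\to0$ in $L^\infty_tW^{3,4}$. Then for large $n$ the solution $z_n$ with data $\tilde z_n(0)$ exists in $C([0,1];H^\infty)$, and $z_n-\tilde z_n\to0$ in $L^\infty_tW^{2,\infty}$.
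\end{lemma}

\begin{proof}
Drop the index $n$, and put $z^\pm=u\pm b$ and $y^\pm=z^\pm-\tilde z^\pm$. On the interval of existence,
\[
(\partial_t-\Delta+z^\mp\cdot\nabla)y^\pm=-(y^\mp\cdot\nabla)\tilde z^\pm-\nabla\mathsf q-r^\pm .
\]
Let $Y=\|(y^+,y^-)\|_{W^{3,4}}$. For divergence free fields,
\[
\dv((z^-\cdot\nabla)y^+)=\partial_kz^-_l\partial_ly^+_k=\dv((y^+\cdot\nabla)z^-).
\]
So the Calder\'on--Zygmund inequality and the algebra property of $W^{2,4}$ give $\|\nabla\mathsf q\|_{W^{3,4}}\le C(1+Y)Y+C\|r\|_{W^{3,4}}$. The commutators of $z^\mp\cdot\nabla$ with derivatives of order at most three, applied to $y^\pm$, are bounded in $L^4$ by $C(1+Y)Y$. The $L^4$ energy estimate therefore gives
\[
Y'\le C(1+Y)Y+C\|r\|_{W^{3,4}},\qquad Y(0)=0 .
\]
Hence $Y\to0$ uniformly as $n\to\infty$. Since $W^{3,4}\subset W^{2,\infty}$, and an $H^\infty$ solution continues as long as its gradient is bounded, the lemma follows.
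\end{proof}

\begin{lemma}\label{lem:ring}
Let $z\in C([0,1];H^\infty(\R^2))$ be a planar solution with $\varphi,a,\theta\in C_c^\infty$ at $t=0$. For large $L$ there are solutions $z_L\in C([0,1];H^\infty(\R^3))$, with compactly supported data and $\|z_L(0)\|_2^2\le CL$, such that $z_L\to z$ in $L^\infty_tC^2_{\rm loc}$. If $\theta\equiv0$, the vorticity and current of $z_L$ are azimuthal about the axis $\{x_1=-3L,\ x_3=0\}$.
\end{lemma}

\begin{proof}
The functions $\mathsf p$, $(\partial_t-\Delta)\varphi$ and $(\partial_t-\Delta)a$ are Fourier multipliers of order zero applied to $z\otimes z$. Hence $\mathsf p,\varphi,a\in C([0,1];H^\infty)$. The energy equality, tested with $1-\chi(4x/L)$, gives $\int_{|x|>L/2}|z|^2\le C/L$. Interpolating with high Sobolev norms, we get $|\nabla^kz|\le C_kL^{-1/3}$ on $\{|x|\ge L\}$.

Let $r$ be the distance to the axis. Let $(e_r,e_2,e_\vartheta)$ be the cylindrical frame that equals $(e_1,e_2,e_3)$ at the origin. Evaluate the planar functions at $y=(r-3L,x_2)$, put $\chi_L=\chi(y/L)$, and set
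\[
\tilde u=\curl(\chi_L\varphi\,e_\vartheta),\qquad\tilde b=\curl(\chi_La\,e_\vartheta)+\chi_L\theta\,e_\vartheta,\qquad\tilde{\mathsf p}=\chi_L\mathsf p .
\]
These fields are supported in $\{L\le r\le5L\}$. The field $\tilde z$ is divergence free, has uniformly bounded derivatives and energy $O(L)$, and converges locally to $z$.

Its error in \eqref{eq:mhd} consists of two kinds of terms. In the first kind a derivative falls on $\chi_L$ or on the frame, which gains a factor $1/L$. The second kind is $\chi_L^2-\chi_L$ times a planar quadratic term, which gains a factor $L^{-1/3}$. The remaining factors are bounded in $W^{3,4}(\R^2)$, and the volume element is at most $CL\,dy$. So the error is $O(L^{1/4-1/3})$ in $W^{3,4}(\R^3)$, and Lemma \ref{lem:stab} applies.

If $\theta\equiv0$, the data are invariant under reflection in every plane containing the axis. By uniqueness so is $z_L$, and therefore its curls are normal to these planes.
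\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We work with $R_0=T=1$ and rescale at the end. We have
\[
nR^3\langle\Phi\rangle_R=-\iint\Big(\sum_i\phi_i\Big)\,u\cdot\nabla\frac{|w|^2}2,\qquad0\le\sum_i\phi_i\le K_2 .
\]
So the flux is continuous under convergence in $L^\infty_tC^2(\overline D)$, uniformly over all covers. The quantities $e_0,e_*,E_0,P_0$ are continuous as well.

\emph{(a)} Consider the steady solution
\[
u=(k^2-1)e_1,\qquad b=\theta e_3,\qquad\theta=k^2\big(e^{-x_1}\cos kx_2-mkx_2\big).
\]
For fixed $m\ge1$ and large $k$ we have $e_0\asymp e_*\asymp E_0\asymp k^6$ and $P_0\asymp k^8$. Thus $\sigma_*\asymp k^{-1}$ and $\sigma_0\asymp k^{-1/2}$. On $D$,
\[
-u\cdot\nabla\frac{|w|^2}2=(k^2-1)k^6\big(me^{-x_1}\sin kx_2+O(1)\big),
\]
where $O(1)$ is uniform in $m$ and $k$.

Let $R=\pi/(8k)$, and take $\chi$ to be a cut-off at scale $1$. Form a cover from the nonzero functions $\psi_0(x)\chi(x/R-l)$, $l\in\mathbb Z^3$, listing twice those with $l_2\equiv-4\pmod{16}$. Its sum is $\psi_0(x)G(x/R)$ for a fixed periodic function $G$. The mean of $G(y)\sin(\pi y_2/8)$ is negative: the full lattice contributes zero, and the sine is negative on the supports of the repeated elements. Hence $\int\sum_i\psi_i\,e^{-x_1}\sin kx_2\,dx$ has a negative limit as $k\to\infty$. If we fix $m$ large, then $\langle\Phi\rangle_R<0$ for all large $k$, and $R\ge c\sigma_*$.

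Fix such a $k$. Let $\tilde\theta$ solve $\tilde\theta_t+u\cdot\nabla\tilde\theta=\Delta\tilde\theta$ in the plane, with data $\chi(x/L_1)\theta$. By the heat kernel formula, $\tilde\theta\to\theta$ in $L^\infty_tC^2_{\rm loc}$ as $L_1\to\infty$. Fix $L_1$ large, and put $\tilde u=(k^2-1)\nabla^\perp(x_2\chi(x/L_2))$. The error of $(\tilde u,\tilde\theta e_3)$ tends to zero in $L^\infty_tW^{3,4}(\R^2)$ as $L_2\to\infty$. Lemmas \ref{lem:stab} and \ref{lem:ring} now give finite energy solutions as close to the steady one on $\overline D\times[0,1]$ as we wish. Finally, pass to
\begin{equation}\label{eq:rescale}
R_0^{-1}z(x/R_0,t/R_0^2).
\end{equation}
This multiplies the energy by $R_0$, and (a) follows for small $R_0$.

\emph{(b)} We use a steady current layer in a stagnation point flow, a classical type of exact solution (see \cite{SP}):
\[
u=(Ax_1+x_2,\,-Ax_2,\,0),\qquad b=Ae^{-Ax_2^2/2}e_1 .
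\]
Here $\omega=-e_3$ and $j=A^2x_2e^{-Ax_2^2/2}e_3$. For large $A$ we have $e_0\asymp A^2$, $E_0\asymp A^{5/2}$ and $P_0\asymp A^{7/2}$, and the final-time term in $P_0$ is $O(A^{5/2})$. Therefore
\[
\sigma_*\asymp A^{-1/2},\qquad\sigma_0\asymp A^{-3/8},\qquad\Rey_u(\sigma_*)\le C\sigma_*^2\sup_D|\nabla u|\le C .
\]
The flux density is $Ax_2\,j\cdot\partial_2j$, and a Gaussian integral gives
\[
\int_\R Ax_2\,j\cdot\partial_2j\,dx_2=-\frac A2\int_\R|j|^2dx_2=-\frac13\int_\R|\partial_2j|^2dx_2 .
\]
So the function $Ax_2\,j\cdot\partial_2j+\frac13|\partial_2j|^2$ of $x_2$ has integral zero. Its first absolute moment is $O(A^3)$. Since $|\nabla\sum_i\psi_i|\le K/R$, every cover satisfies
\[
nR^3\langle\Phi\rangle_R\le-\frac13\iint\phi_0|\nabla j|^2+\frac{KA^3}R\le-\frac3{10}P_0,
\]
provided $A$ and $R/\sigma_*$ are large. Recall that $nR^3\le K_1$. Hence the flux bound in (b) holds for all sufficiently close solutions. So does modulation, because $\omega$ and $j$ are steady and nonzero.

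Fix $A$. Write $u=\mathsf Sx$ and $b=\nabla^\perp a$, where $a=A\int_0^{x_2}e^{-As^2/2}ds$ is bounded and satisfies $u\cdot\nabla a=\Delta a$. Put
\[
\varphi_N=N^2e^{-2t/N^2}\Big(A\sin\frac{x_1}N\sin\frac{x_2}N-\frac12\cos\frac{\sqrt2x_2}N\Big).
\]
Since $\partial_t\varphi_N=\Delta\varphi_N=-2N^{-2}\varphi_N$, the field $\nabla^\perp\varphi_N$ solves the Navier--Stokes equations with a bounded pressure $\mathsf p_N$. It converges locally to $u$ as $N\to\infty$, with uniformly bounded derivatives. In the plane, set
\[
\tilde b=\nabla^\perp\big(\chi(e^{-t\mathsf S}x/L_1)\,a\big),\qquad\tilde u=\nabla^\perp\big(\chi(x/L_2)\varphi_N\big),\qquad\tilde{\mathsf p}=\chi(x/L_2)^2\mathsf p_N .
\]
We estimate the errors in $W^{3,4}(\R^2)$.
\begin{itemize}
\item The cut-off in $\tilde b$ is transported by $u$. So $(\tilde b\cdot\nabla)\tilde b$ and the error in the induction equation with velocity $u$ are $O(1/L_1)$, with their derivatives, on a set of area $O(L_1^2)$. Their norms are $O(L_1^{-1/2})$.
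\item For fixed $L_1$, replacing $u$ by $\tilde u$ in the induction equation adds an error that tends to zero as $N\to\infty$ with $L_2\ge N$.
\item For fixed $N$, the Navier--Stokes error of $\tilde u$ is $O(L_2^{-1/2})$.
\end{itemize}
Also $\nabla\tilde z$ is uniformly bounded in $W^{3,\infty}$ when $L_2\ge N\ge1$ and $L_1\ge1$. Choose $L_1$, $N$ and $L_2$ large, in this order. Lemma \ref{lem:stab} gives a planar solution as close to the current layer on $\overline D\times[0,1]$ as we wish.

Fix this solution, apply Lemma \ref{lem:ring}, and rescale by \eqref{eq:rescale} with $R_0=L^{-5/4}$. The energy becomes $O(L^{-1/4})$, and the axis lies at distance $3R_0^{1/5}$ from the origin. Both $\omega$ and $j$ are parallel to $e_\vartheta$. On $B(0,R_0^{1/2})$,
\[
|e_\vartheta(x)-e_\vartheta(x')|\le CR_0^{-1/5}|x-x'|\le CR_0^{1/20}|x-x'|^{1/2}.
\]
Taking $L$ large proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
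We use the one-element cover $\{\psi_0\}$. It suffices to find solutions on $\overline D\times(0,T]$ with $\Phi_0\le0$ for which $\sigma_*/R_0$ and the modified Reynolds number are arbitrarily small.

\emph{The case $p<2$.} Let $R_0=T=\ell=1$ and $\Lambda\ge2$. Fix $\zeta\in C_c^\infty(0,1)$ with $\zeta\ge0$ and $\int\zeta=1$. For small $\tau$, let $A(t)=\tau^{-1}\zeta((1-t)/\tau)\log\Lambda$, and consider the solution
\[
u=A(t)(x_1,-x_2,0),\qquad b=\tau^{-1/2}\exp\Big(\int_0^tA\Big)\,x_2e_3 .
\]
Here $w$ is constant in space, so $\Phi_0=0$. Also $\mu=2$ and $P_0\asymp\Lambda^2/\tau$. If $\tau\le\Lambda^{-2}$, then $\sigma_*\le C\Lambda^{-1}\log\Lambda$. Moreover $\Gamma\le\Lambda\tau^{-1/2}\mathbf 1_{\{t>1-\tau\}}$, so $\mathcal L_1^{p,q}(\Gamma)\le C\Lambda\tau^{1/p-1/2}$. Take $\Lambda$ large and then $\tau$ small.

\emph{The remaining cases.} We sweep an eddy that produces enstrophy through $D$. On divergence free fields $v\in C_c^\infty(\R^3)$, the cubic form $\int(\curl v\cdot\nabla)v\cdot\curl v$ is not identically zero. To see this, take $v_2\ne0$ axisymmetric without swirl about the $x_3$-axis, and $v_1=(x_1,x_2,-2x_3)$ near its support. The coefficient of $\epsilon^2$ in the value of the form at $v_1+\epsilon v_2$ is $\|\curl v_2\|_2^2$. Multiplying by a constant, we can therefore choose $v_0\ne0$ at which the form equals $2\|\nabla\curl v_0\|_2^2$.

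Let $v$ solve the Navier--Stokes equations on $\R^3\times(-\infty,\tau]$ with force $\tau^{-1}\zeta(-t/\tau)v_0$, and with $v=0$ for $t\le-\tau$. By the local theory, $v$ is smooth for small $\tau$, and $\sup_{0\le t\le\tau}\|v-v_0\|_{H^3}\to0$ as $\tau\to0$. Duhamel's formula gives $\nabla v\in L^\infty_tL^q$ for all $q>1$.

Take a smooth path $Y$ with $Y=3e_1$ outside $(0,1)$ and $Y(1/2)=0$. Put
\[
X(t)=R_0Y(t/\tau),\qquad u=X'(t)+v(x-X(t),t),\qquad b=0,
\]
on the time interval $(\tau-R_0^2,\tau]$, which we identify with $(0,T]$. For large $R_0$ the force vanishes on $\overline D$, so this solves \eqref{eq:mhd} there. Write $\psi_0=\bar\psi(\cdot/R_0)$. As $R_0\to\infty$, the weight $\psi_0(\cdot+X(t))$ tends pointwise to $\bar\psi(Y(t/\tau))$, and dominated convergence applies. Thus, for small $\tau$ and then large $R_0$,
\[
\Pi\asymp\tau,\qquad N_0\ge\tfrac32\Pi,\qquad|H_0|\le\tfrac14\Pi,\qquad\sigma_*\le C_2,\qquad\mu\le C_2/\tau,
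\]
with $C_2$ independent of $\tau$. By \eqref{eq:id}, $\Phi_0<0$.

If $2/p+3/q>2$ and $q>1$, fix $\tau$ and take $\ell=R_0$. Then $\mathcal L_\ell^{p,q}(\Gamma)\le C_\tau R_0^{2-2/p-3/q}\to0$. The case $q=1$ follows by H\"older's inequality from an exponent slightly larger than $1$.

Finally, let $0\le s<1/p$ and take $\ell=C_2$. For $t\le0$ the center of the eddy is at distance $R_0$ from $D$, so $\Gamma\to0$ uniformly for these times as $R_0\to\infty$. For $0\le t\le\tau$, $\Gamma$ is bounded independently of $\tau$. With $\mu^s$ in place of $\mu^{1/p}$, the number $\mathcal L_\ell^{p,q}(\Gamma)$ is therefore at most $C\tau^{1/p-s}$ for large $R_0$. This tends to zero with $\tau$.
\end{proof}

\end{document}
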